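\documentclass[11pt]{article}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}


\newcommand{\cL}{{\mathcal L}}
\newcommand{\st}{{\mathcal S}_t}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\ep}{\varepsilon}

\renewcommand{\proof}{\noindent{\bf Proof.}\ }
\newcommand{\Qed}{\hfill $\Box$ \medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Semiarcs with a longest possible secant in $\PG(2,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $t$-semiarc of $\PG(2,q)$ is a non-empty point set having exactly $t$ tangents at every one of its points.
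For $1\leq t\leq q-2$ it has at most $q+1-t$ collinear points, and Csajb\'ok showed that this number can be reached only if $t\geq (q-1)/2$.
We determine all $t$-semiarcs with $q+1-t$ collinear points, for every prime power $q$ and every $t$ in this range.
Such a semiarc either lies on the sides of a triangle and is given by a multiplicative subgroup of order $q-t-1$, or it consists of a line of a subplane of order $q-t$ and a blocking set of the remaining affine subplane.
In particular, one exists if and only if $q-t-1$ divides $q-1$.

We also describe the sets of $2n-1$ points of $\AG(2,q)$ that determine $n+1$ directions, when $\gcd(n,q)=1$.
This was known for prime $q$, by a theorem of Sziklai, and for $2n-1=q$, by a theorem of Csajb\'ok.
\end{abstract}

\section{Introduction}
\label{sec:intro}
\indent

Let $\Pi_q$ be a projective plane of order $q$. A line is a {\it tangent} to a point set if it contains exactly one of its points, and a {\it $k$-secant} if it contains exactly $k>1$ of them. A {\it $t$-semiarc} is a non-empty point set $\st$ with exactly $t$ tangents at every one of its points. Arcs, unitals and subplanes are examples, and the $1$-semiarcs are the semiovals. For $t<q$, the longest secant that a $t$-semiarc can have is a $(q+1-t)$-secant.

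Dover \cite{dov} showed that a semioval can have a $q$-secant only if $q\leq 3$. Csajb\'ok \cite{cs14} proved that for $t>1$ a $(q+1-t)$-secant forces $t\geq\sqrt{q-1}$. In $\PG(2,q)$ he obtained $t\geq (q-1)/2$, and showed that equality leads to a blocking set of R\'edei type. Shorter secants were studied in \cite{chk}. The semiarcs with $t=(q-1)/2$ and a $(q+1-t)$-secant are now known to be projective triangles. This follows from results on directions by Lov\'asz and Schrijver \cite{LS} when $q$ is a prime, by G\'acs, Lov\'asz and Sz\H{o}nyi \cite{GLS} when $q$ is the square of a prime, and by Csajb\'ok \cite{cs26} for all odd $q$. A recent theorem of Sziklai \cite{sz26} settles every value of $t$ when $q$ is a prime.

In this paper we solve the problem in $\PG(2,q)$ for all $q$ and $t$. Theorem \ref{main} says that a $t$-semiarc with a $(q+1-t)$-secant comes either from a multiplicative subgroup of order $q-t-1$, or from an affine blocking set in a subplane of order $q-t$. The bound $t\geq(q-1)/2$ is thus replaced by the necessary and sufficient condition $(q-t-1)\mid(q-1)$. Our methods are algebraic and do not improve the bound for non-Desarguesian planes.

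Let $p$ be the characteristic. When $p\nmid t$, the result follows from Theorem \ref{dir}, which extends the equality cases found in \cite{cs26} and \cite{sz26}. Its proof starts from a differential identity for the R\'edei polynomial that is used in both papers. When $p\mid t$, this identity becomes trivial and the subplanes appear. In that case we extract $p$-th roots and compare the zeros of a Wronskian with those of a partial derivative.

The semiarcs with $t\geq q-1$ are the collinear sets and the triangles, so we assume $1\leq t\leq q-2$. Throughout the paper $q$ is a power of the prime $p$, and $K$ is the algebraic closure of $\GF(q)$.

\section{Semiarcs and directions}
\label{sec:dir}
\indent

A point of the line at infinity $\ell$ is a {\it direction determined by} $U\subseteq \AG(2,q)$ if it is collinear with two points of $U$.

\begin{definition}
Let $n\geq 2$. A set $U\subseteq \AG(2,q)$ is $n$-regular if it determines exactly $n+1$ directions, and in each of these directions exactly $n$ lines meet $U$.
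\end{definition}

\begin{lemma}
\label{transl}
Let $n=q-t$. A point set $\st$ is a $t$-semiarc with $(q+1-t)$-secant $\ell$ if and only if $U=\st\setminus\ell$ is $n$-regular and $\st\cap\ell$ is the set of directions determined by $U$.
\end{lemma}
\proof
Let $|\st\cap\ell|=n+1$. The set $\st$ is a $t$-semiarc if and only if each of its points is on exactly $n+1$ secants. For the points of $U$, this means that all directions determined by $U$ are in $\st$. For a point of $\st\cap\ell$, it means that exactly $n$ lines through it meet $U$. If both conditions hold, then $|U|\geq 2$, so some point of $\st\cap\ell$ is determined. Hence $|U|>n$, and all of them are determined.
\Qed

The following two constructions are known, cf.\ \cite[Theorem 4.5]{cs14}.

\begin{example}
\label{tri}
Let $A$ be a multiplicative subgroup of $\GF(q)$ of order $n-1$, and let
$$U_A=\{(0,0)\}\cup(A\times\{0\})\cup(\{0\}\times A).$$
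This set determines the directions of the two axes and the slopes in $-A$, and it is $n$-regular. Together with these directions it forms a $(q-n)$-semiarc of size $3n$ on the sides of a triangle. For $n=(q+1)/2$ this is the projective triangle.
\end{example}

\begin{example}
\label{sub}
Let $\GF(n)$ be a subfield of $\GF(q)$, and let $U\subseteq\AG(2,n)$ meet every line of $\AG(2,n)$. Then $U$ is $n$-regular. Together with the line at infinity of $\PG(2,n)$ it forms a $(q-n)$-semiarc of $\PG(2,q)$.
\end{example}

In the rest of this section $U$ is any set of $N$ points of $\AG(2,q)$ that determines exactly $n+1\geq 3$ directions. We work in the dual plane. To $(a,b)\in U$ we assign the line $Y=aX+bZ$ of $\PG(2,K)$, and we denote the set of these $N$ lines by $\cL$. The {\it verticals} are the lines $X=dZ$, $d\in K$, and $Z=0$; we denote them by $d$ and $\infty$. Affine coordinates are obtained by putting $Z=1$.

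Two lines of $\cL$ meet on the vertical $d$ if and only if the corresponding points of $U$ determine the slope $-d$. Let $D$ be the set of the $n+1$ verticals on which this happens. A {\it node} is a point where a line of $\cL$ meets a vertical of $D$. A node $P$ has {\it weight} $k_P$ if it is on exactly $k_P+1$ lines of $\cL$. It is {\it simple} if $k_P=0$, and {\it multiple} otherwise. The weights on a line of $\cL$ add up to $N-1$.

The set $U$ is $n$-regular if and only if each $d\in D$ contains exactly $n$ nodes. In this case the weights on each $d\in D$ add up to $M:=N-n$. Put $J_d=\sum_{P\in d}k_P(k_P-1)$. Since $\sum_P k_P(k_P+1)=N(N-1)$, an $n$-regular set satisfies
\begin{equation}
\label{pairs}
\sum_{d\in D}J_d=N(N-1)-2(n+1)M=M^2-3M+n^2-n.
\end{equation}

\begin{lemma}
\label{two}
If $N=2n-1$ and there are two nodes of weight $n-1$, then $U$ is affinely equivalent to a set $U_A$.
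\end{lemma}
\proof
There are two lines containing $n$ points of $U$ each. They meet in a point of $U$ and they cover $U$. So we may assume $U=\{(0,0)\}\cup(A\times\{0\})\cup(\{0\}\times B)$, where $A$ and $B$ are sets of $n-1$ non-zero elements and $1\in A\cap B$. Counting directions gives $|BA^{-1}|=n-1$. As $BA^{-1}$ contains both $B$ and $A^{-1}$, we get $A^{-1}=B=BB$. Thus $A=B$ is a subgroup.
\Qed

Affine transformations of $\AG(2,q)$ correspond to linear substitutions in $X,Z$, combined with adding a linear form in $X,Z$ to $Y$. So we can move any three verticals of $D$ to $\infty$, $0$, $1$, and any line of $\cL$ to $Y=0$. We always assume $\infty\in D$, and put
$$f(X)=\prod_{d\in D\setminus\{\infty\}}(X-d),\qquad R(X,Y)=\prod_{(a,b)\in U}(Y-aX-b).$$
Thus $\deg f=n$, and $R$ is the R\'edei polynomial of $U$. The division in the next proof is the standard one, see \cite{szonyi} and \cite{FST}. For prime $q$, the polynomials $g$ and $E$ below appear in \cite{sz26}. The polynomial $E$ is also the classical inflection polynomial of the vector field $f\partial_X+g\partial_Y$, see \cite{per}.

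\begin{lemma}
\label{poly}
There is a polynomial $g(X,Y)$ of total degree at most $n$ such that
\begin{equation}
\label{gf}
g(X,aX+b)=af(X)\quad\text{for all }(a,b)\in U.
\end{equation}
It has the following properties.
\begin{enumerate}[(a)]
\item At each affine node $g=0$. At each multiple affine node $g_Y=f'\neq 0$.
\item If a line of $\cL$ has a multiple node on $\infty$, then the restriction of $g_Y$ to this line has degree less than $n-1$.
\item $R$ divides $E:=fg_X+g(g_Y-f')$.
\item If $E=0$, then $g_X=0$, $g_Y=f'$ and $p\mid n$.
\end{enumerate}
\end{lemma}
\proof
Divide $Y^q-Y$ by $R$ with respect to $Y$. The remainder $h$ has total degree at most $q$ and $Y$-degree less than $N$, and $h(X,aX+b)=a(X^q-X)$ for $(a,b)\in U$. If $d\in\GF(q)\setminus D$, then $h(d,Y)$ has $N$ distinct roots, so it is zero. Hence $g=hf/(X^q-X)$ is a polynomial of degree at most $n$, and it satisfies (\ref{gf}).

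Differentiating (\ref{gf}), we get $g_X+a(g_Y-f')=0$ on the line $Y=aX+b$. At a multiple affine node this holds for two values of $a$, and (a) follows. Multiplying by $f$ shows that $E$ vanishes on each line of $\cL$, which is (c). If $(a,b),(a,b')\in U$ and $b\neq b'$, then $0=g(X,aX+b')-g(X,aX+b)$ differs from $(b'-b)g_Y(X,aX+b)$ in terms of degree at most $n-2$. This proves (b).

Every $d\in D$ contains a multiple node, so $f$ and $g$ are coprime by (a). If $E=0$, then $g$ divides $g_X$, hence $g_X=0$ and $g_Y=f'$. Now (b) gives $\deg f'<n-1$, that is, $p\mid n$.
\Qed

The inequality in the next lemma was obtained in \cite{cs14} from a theorem of Sz\H{o}nyi and Weiner. We include a direct proof.

\begin{lemma}
\label{lower}
If $U$ is $n$-regular, then $Y^n$ occurs in $g$, and $N\geq 2n-1$.
\end{lemma}
\proof
For $d\in D\setminus\{\infty\}$, the polynomial $g(d,Y)$ is non-zero and vanishes at the $n$ nodes of $d$. So $Y^n$ occurs in $g$, and $g(d,Y)$ divides $R(d,Y)$. Division by $g$ with respect to $Y$ therefore gives $R=gQ_1+fQ_2$, where $Q_1$ and $Q_2$ have total degree at most $M$, and $Y^M$ occurs in $Q_1$. By (\ref{gf}), we have $aQ_1+Q_2=0$ on each line $Y=aX+b$ of $\cL$. The coefficient of $X^M$ gives an equation of degree $M+1$ for $a$, which does not involve $b$. As $a$ takes $n$ values, $M\geq n-1$.
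\Qed

\section{Semiarcs with $t$ not divisible by $p$}
\label{sec:coprime}
\indent

In this section $U$ determines exactly $n+1\geq 3$ directions and $p\nmid n$. We do not assume that $U$ is $n$-regular. For prime $q$, the next lemma and the multiplicity estimate in Lemma \ref{second} are due to Sziklai \cite{sz26}. His proof continues with Newton's identities and centroids of secants, and it uses $n<p$. We continue in a different way.

\begin{lemma}
\label{upper}
We have $N\leq 2n-1$. In the case of equality $E$ is a non-zero constant multiple of $R$, and $U$ is $n$-regular. Moreover, each affine node $P=(d,y)$ then gives a root $y$ of $g_Y(d,Y)-f'(d)$ of multiplicity exactly $k_P$.
\end{lemma}
\proof
By Lemma \ref{poly}, $E$ is a non-zero multiple of $R$, and its degree is at most $2n-1$. If $N=2n-1$, then $E=\kappa R$ with a constant $\kappa\neq 0$. For $d\in D\setminus\{\infty\}$ this gives
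$$\kappa R(d,Y)=g(d,Y)\bigl(g_Y(d,Y)-f'(d)\bigr).$$
Hence $g(d,Y)$ has degree $n$, and its roots are the nodes of $d$. A multiple root would be a multiple node, but there $g_Y\neq 0$. So $d$ contains $n$ nodes, and the multiplicities are as stated. To see that $\infty$ contains $n$ nodes, move another vertical of $D$ to infinity.
\Qed

In the next two lemmas we assume $N=2n-1$. Call a line of $\cL$ {\it good} if at most one of its nodes is simple. Let $g^{[2]}$ be the second Hasse derivative of $g$ with respect to $Y$, so that $(Y^i)^{[2]}=\binom i2Y^{i-2}$. We regard $g^{[2]}$ as a form of degree $n-2$.

\begin{lemma}
\label{second}
The form $g^{[2]}$ is non-zero, and it has multiplicity at least $k_P-1$ at each node $P$. Each line of $\cL$ that is not a component of $g^{[2]}$ is good. In particular, there are at least $n+1$ good lines.
\end{lemma}
\proof
Let $p^*=p$ if $p$ is odd, and $p^*=4$ if $p=2$. If $g^{[2]}=0$, then each exponent of $Y$ in $g$ is $0$ or $1$ modulo $p^*$, so $g_Y\in K[X,Y^{p^*}]$. By Lemma \ref{upper}, the weight of each affine node is then divisible by $p^*\geq 3$. Hence $J_d\geq 2(n-1)$ for $n$ verticals $d$. But (\ref{pairs}) gives $\sum J_d=2(n-1)(n-2)$, a contradiction.

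If $P=(d,y)$, consider $g-(Y-y)f/(X-d)$. If $P$ is the infinite point of the lines with slope $a$, consider $g-af$. In both cases we obtain a form of degree $n$ that vanishes on $k_P+1$ lines through $P$ and whose second Hasse derivative is $g^{[2]}$. This gives the multiplicity estimate.

Suppose that $L\in\cL$ is not a component of $g^{[2]}$ and has $j$ simple nodes. Then
$$n-2\geq \sum_{P\in L}(k_P-1)+j=(2n-2)-(n+1)+j,$$
so $j\leq 1$. At most $n-2$ lines are components of $g^{[2]}$, and the last assertion follows.
\Qed

For $d\in D$, choose a coordinate on the pencil of verticals in which $d$ is at infinity, and let $\pi(d)$ be the arithmetic mean of the other $n$ elements of $D$. The vertical $\pi(d)$ does not depend on the chosen coordinate. Part (b) of the next lemma is an analogue of \cite[Theorem 2.4]{cs18}, which concerns sets of $q$ points.

\begin{lemma}
\label{type}
A good line $L$ has exactly one simple node. Let $d_0$ be the vertical of this node, and call it the type of $L$. Then the following hold.
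\begin{enumerate}[(a)]
\item The other lines of $\cL$ through the nodes of weight $1$ of $L$ are good, and they pass through a common point of $d_0$.
\item For $d\in D\setminus\{d_0\}$, the node $L\cap d$ has weight at least $2$ if and only if $\pi(d)=d_0$.
\end{enumerate}
\end{lemma}
\proof
Choose coordinates so that $L$ is the line $Y=0$ and all its affine nodes are multiple. Write $g=g_1(X)Y+g_2(X)Y^2+\cdots$. By Lemma \ref{poly} (a), $g_1-f'$ has $n$ roots, so $g_1=f'$. This polynomial has degree $n-1$, so the node $L\cap\infty$ is simple by Lemma \ref{poly} (b). Thus $d_0=\infty$, and the identity $E=\kappa R$ reads
\begin{equation}
\label{expand}
ff''\,Y+(fg_2'+2f'g_2)\,Y^2+\cdots=\kappa Y\prod(Y-aX-b).
\end{equation}
The product is over the other $2n-2$ lines of $\cL$, and for these $a\neq 0$. The coefficient of $Y$ shows that $f''$ has degree $n-2$ and is a constant multiple of $\prod(X-d)^{k_P-1}$, taken over the nodes $P=(d,0)$. In particular $f''\neq 0$, so $p\neq 2$.

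By Lemma \ref{second}, $f''$ divides $g_2=g^{[2]}(X,0)$. Hence $g_2=\alpha f''$ for a constant $\alpha$. Dividing the coefficient of $Y^2$ in (\ref{expand}) by that of $Y$, we obtain
$$\alpha\left(\frac{f'''}{f''}+\frac{2f'}{f}\right)=-\sum\frac{1}{aX+b}.$$
Let $P=(d,0)$ have weight $1$, and let $a$ be the slope of the other line through $P$. Then $f''(d)\neq 0$, and the residues at $d$ give $2\alpha=-1/a$. So $a$ does not depend on $P$. Also $g^{[2]}(P)=\alpha f''(d)\neq 0$, so the other line is good by Lemma \ref{second}. This proves (a).

The node $(d,0)$ has weight at least $2$ if and only if $f''(d)=0$. This is equivalent to $\sum 1/(d'-d)=0$, where $d'$ runs over $D\setminus\{d,\infty\}$. In the coordinate $1/(X-d)$, the vertical $d$ is at infinity and $d_0$ is at $0$. So the condition says $\pi(d)=d_0$.
\Qed

\begin{theorem}
\label{dir}
Let $U\subseteq\AG(2,q)$ determine exactly $n+1\geq 3$ directions, where $p\nmid n$. Then $|U|\leq 2n-1$. Equality holds if and only if $U$ is affinely equivalent to $U_A$ for a multiplicative subgroup $A$ of order $n-1$.
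\end{theorem}
\proof
By Lemmas \ref{upper} and \ref{two}, it is enough to find two nodes of weight $n-1$ when $N=2n-1$. This is trivial for $n=2$, so let $n\geq 3$.

By Lemma \ref{type} (b), two good lines of different types meet in a node of weight $1$. A vertical contains at most $n-1$ simple nodes, and there are at least $n+1$ good lines. So at least two types occur.

Suppose that three types $d_1,d_2,d_3$ occur. By Lemma \ref{type} (a), the good lines that are not of type $d_1$ are concurrent. Their common point is on lines of two different types, so it has weight $1$. Thus only two good lines are not of type $d_1$. The same holds for $d_2$, so there are only three good lines, a contradiction.

Hence there are exactly two types, $d_1$ and $d_2$. Let $\cL_i$ be the set of good lines of type $d_i$. Since $|\cL_i|\leq n-1$, both sets contain at least two lines. By Lemma \ref{type} (a), the lines of $\cL_1$ pass through a multiple node $P_1\in d_2$, and those of $\cL_2$ pass through a multiple node $P_2\in d_1$. If a line of $\cL$ meets a line of $\cL_1$ in a node of weight $1$, then it is good and passes through $P_2$. So its type is not $d_1$, and it belongs to $\cL_2$. The same holds with the indices interchanged.

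Let $d\in D\setminus\{d_1,d_2\}$. By symmetry we may assume $\pi(d)\neq d_1$. Then a line of $\cL_1$ meets $d$ in a node of weight $1$. This node is also on a line of $\cL_2$, hence $\pi(d)\neq d_2$ as well. Therefore every good line has nodes of weight $1$ on all $n-1$ verticals of $D\setminus\{d_1,d_2\}$. The weights on a line add up to $2n-2$, so $P_1$ and $P_2$ have weight $n-1$.
\Qed

\section{Semiarcs with $t$ divisible by $p$}
\label{sec:div}
\indent

In this section $U$ is $n$-regular and $p\mid n$. Recall that $M=N-n\geq n-1$. We choose coordinates so that $0,1,\infty\in D$ and $(0,0)\in U$.

The $Y$-degree of $E$ is now at most $2n-2<N$, so $E=0$. By Lemma \ref{poly} (d) we have $g_X=0$ and $g_Y=f'$, and hence $f''=0$. It follows that all partial derivatives of $f-Xf'$, $-f'$ and $g-Yf'$ vanish, so these polynomials are $p$-th powers in $K[X,Y]$. As is usual with lacunary polynomials (see \cite{BBBSS,FST}), we take the largest power $s$ of $p$ for which we can write
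$$f-Xf'=F^s,\qquad -f'=H^s,\qquad g-Yf'=G^s.$$
Then $s\geq p$ and $n=se$, where $\deg F=\deg G=e>\deg H$. The polynomials $F$ and $H$ are coprime, because $f$ and $f'$ are. Let $\bar x$ denote the $s$-th root of $x\in K$. From (\ref{gf}) we get
\begin{equation}
\label{root}
G(X,aX+b)=\bar aF(X)+\bar bH(X)\quad\text{for all }(a,b)\in U.
\end{equation}

\begin{proposition}
\label{e1}
If $e=1$, then $U$ is affinely equivalent to a set described in Example \ref{sub}.
\end{proposition}
\proof
Here $n=s$, and $f=F^n-XH^n$ is monic and vanishes at $0$ and $1$. So $f=X^n-X$, and $\GF(n)$ is a subfield of $\GF(q)$. The linear polynomial $G$ vanishes on $Y=0$, hence $g=\kappa Y^n-Y$ for a constant $\kappa\neq0$. Now (\ref{gf}) gives $\kappa a^n=a$ and $\kappa b^n=b$ for $(a,b)\in U$. Thus the quotient of any two non-zero coordinates occurring in $U$ is in $\GF(n)$. After a dilation we have $U\subseteq\AG(2,n)$. Being $n$-regular, $U$ meets every line of this subplane.
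\Qed

From now on $e\geq 2$. Our aim is to show that Lemma \ref{two} applies.

\begin{lemma}
\label{norel}
Let $d\in K\setminus D$, and let $\varphi,\psi\in K[Y]$ with $\deg\varphi\leq e$ and $\deg\psi<e$. If $\varphi(ad+b)+a\psi(ad+b)=0$ for all $(a,b)\in U$, then $\varphi=\psi=0$.
\end{lemma}
\proof
The polynomial $f(d)\varphi(Y)+g(d,Y)\psi(Y)$ has the $N$ distinct roots $ad+b$, and its degree is at most $n+e-1<N$. So it is zero. As $f(d)\neq 0$ and $\deg g(d,Y)=n>e$, the assertion follows.
\Qed

Put $W=F'H-FH'$ and $V=G_Y$. Differentiating (\ref{root}), we get $G_X+aV=\bar aF'+\bar bH'$ on the line $Y=aX+b$ of $\cL$. Hence on this line
\begin{equation}
\label{wr}
\bar aW=(HG_X-H'G)+aHV,\qquad -\bar bW=(FG_X-F'G)+aFV.
\end{equation}
If $W=0$, then $F'=H'=0$, and Lemma \ref{norel} gives $G_X=V=0$. This contradicts the choice of $s$, so $W\neq 0$. If $V$ vanishes at a multiple node $(d,y)$, then the first equation of (\ref{wr}), used for two values of $a$, gives $W(d)=0$. As $\deg W\leq 2e-2<n$, it follows that $V\neq 0$.

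We regard $F$, $H$ and $G$ as forms of degree $e$, $V$ as a form of degree $e-1$, and $W$ as a form of degree $2e-2$. For any vertical $d$, let $w_d$ and $v_d$ be its multiplicities as a component of $W$ and of $V$. Let $V^*$ be obtained from $V$ by removing all vertical components, and let $\ep=\deg V^*$. Summing over all verticals, we have
\begin{equation}
\label{deg}
\sum w_d=2e-2,\qquad \sum(w_d-2v_d)=2\ep.
\end{equation}
A line of $\cL$ is {\it critical} if it is a component of $V^*$. The number of critical lines is denoted by $c$, so $c\leq\ep\leq e-1$.

\begin{lemma}
\label{local}
If $d\notin D$, then $w_d\leq v_d$. If $d\in D$, then there is an integer $\nu_d$, with $1\leq\nu_d\leq\min\{e,w_d+1\}$, such that the following hold.
\begin{enumerate}[(a)]
\item For each node $P\in d$ we have $k_P\leq s\nu_d-1$, and $V$ has multiplicity at least $\min\{k_P,\nu_d-1\}$ at $P$.
\item If $r:=w_d-v_d$ is positive, then $\sum_{P\in d}\min\{k_P,r\}\leq\ep$ and $r\leq\nu_d-1$.
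\item If $w_d=0$, then $J_d\geq 2(c-1)$.
\end{enumerate}
\end{lemma}
\proof
Put $T=HG_X-H'G$. Let $d\notin D$, and suppose first that $H(d)\neq 0$. Let $(X-d)^j$ be the highest power of $X-d$ dividing both $T$ and $V$. If $j<w_d$, then dividing the first equation of (\ref{wr}) by $(X-d)^j$ and putting $X=d$ contradicts Lemma \ref{norel}. So $w_d\leq j\leq v_d$. If $H(d)=0$, then $F(d)\neq 0$, and we use the second equation in the same way.

Now let $d\in D$. A linear substitution in $X,Z$ acts linearly on the pairs $(a,b)$, and hence on the pairs $(\bar a,\bar b)$. So it preserves the homogeneous version of (\ref{root}), if $F$ and $H$ are replaced by two independent linear combinations of them. This changes the Wronskian form $W$ only by a constant factor, and (\ref{wr}) remains valid. We may therefore assume $d=0$. Applying (\ref{root}) to two lines through a multiple node of $d$, we get $F(0)=0$, and so $H(0)\neq 0$. Let $\nu=\nu_d$ be the multiplicity of $0$ as a root of $F$. Then $\nu\leq e$, and $X^{\nu-1}$ divides $W$.

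Let $P=(0,b)$ be a node. If a polynomial vanishes at $P$ to order at least $j$ along each line of $\cL$ through $P$, then its multiplicity at $P$ is at least $\min\{k_P+1,j\}$. Indeed, its homogeneous parts in $X$ and $Y-b$ of degree less than $j$ vanish on $k_P+1$ lines.

On a line of $\cL$ through $P$ we have $G-\bar bH=\bar aF$. The coefficient of $X^\nu$ gives $\chi(a)=\bar a$, where $\chi$ is a polynomial of degree at most $\nu$ that depends only on $P$. The equation $\chi(a)^s=a$ has at most $s\nu$ solutions, so $k_P+1\leq s\nu$. Moreover, $G-\bar bH$ has multiplicity at least $\min\{k_P+1,\nu\}$ at $P$, and its derivative with respect to $Y$ is $V$. This proves (a).

Suppose $r>0$ and write $v=v_d$. Then $X^v$ divides $T$. Otherwise, divide the first equation of (\ref{wr}) by the highest power of $X$ dividing $T$, and put $X=0$. This would give a non-zero polynomial in $Y$ of degree at most $e$ that vanishes at $n>e$ nodes.

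By (\ref{wr}), the polynomial $\bigl(XT+(Y-b)HV\bigr)/X^v$ equals $\bar aXW/X^v$ on each line of $\cL$ through $P$. So its multiplicity at $P$ is at least $\min\{k_P,r\}+1$. On $X=0$ it is a non-zero constant multiple of $(Y-b)V^*(0,Y)$. Thus $(Y-b)^{\min\{k_P,r\}}$ divides $V^*(0,Y)$, which is non-zero and has degree at most $\ep$. This is the first inequality of (b). If $r\geq\nu$, then (a) gives $\min\{k_P,r\}\geq k_P/s$. Hence $M\leq s\ep\leq n-s$, contradicting $M\geq n-1$.

Finally, if $w_d=0$, then $V$ does not vanish at the multiple nodes of $d$. So the critical lines meet $d$ in $c$ simple nodes, and there are at most $n-c$ multiple nodes. For these $k_P(k_P-1)\geq 2(k_P-1)$, hence $J_d\geq 2(M-n+c)\geq 2(c-1)$.
\Qed

The degree of $W$ is twice the degree of $V$. On the other hand, more than half of the lines of $\cL$ meet a given vertical of $D$ in multiple nodes, and there the zeros of $W$ produce zeros of $V$. The next two proofs exploit this by intersecting $V$ with the non-critical lines.

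\begin{proposition}
\label{s2}
If $e\geq 2$ and $s=2$, then $N=2n-1$ and there are two nodes of weight $n-1$.
\end{proposition}
\proof
Lemma \ref{local} (a) gives $J_d\leq 2M(\nu_d-1)$, and $\sum_{d\in D}(\nu_d-1)\leq 2e-2=n-2$ by (\ref{deg}). By (\ref{pairs}),
$$\sum_{d\in D}J_d=2M(n-2)+(M-n)(M-n+1)\geq 2M(n-2).$$
Hence $\sum_{d\in D}(\nu_d-1)=2e-2$. Since $|D|>2e-2$, some $d\in D$ has $w_d=0$. There $\nu_d=1$ and $J_d=0$, so $c\leq 1$ by Lemma \ref{local} (c).

Let $\beta_d\geq 1$ be the number of multiple nodes on $d\in D$. At least $M+\beta_d-c$ non-critical lines pass through these nodes, and $V$ has multiplicity at least $\nu_d-1$ at each of them. To see the latter, note that equality holds in $J_d\leq 2M(\nu_d-1)$, so all multiple nodes of $d$ have weight $2\nu_d-1$. Counting the zeros of $V$ on the non-critical lines, we get
$$(2M+2-2c)(e-1)\leq\sum_{d\in D}(\nu_d-1)(M+\beta_d-c)\leq(N-c)(e-1)\leq(2M+1-c)(e-1).$$
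As $c\leq 1$, equality holds throughout. So $M=n-1$, and $\beta_d=1$ whenever $\nu_d>1$. Since $\nu_d\leq e$, there are at least two such verticals, and their multiple nodes have weight $n-1$.
\Qed

\begin{proposition}
\label{s3}
If $e\geq 2$ and $s\geq 3$, then $N=2n-1$ and there are two nodes of weight $n-1$.
\end{proposition}
\proof
Since $2e-2>e-1$, some vertical has $w_d>v_d$. By Lemma \ref{local} it is in $D$, and $\ep\geq 1$.
For $d\in D$, let $I_d$ be the sum, over the non-critical lines $L\in\cL$, of the multiplicity of $V^*$ at $L\cap d$. Counting the zeros of $V^*$ on these lines, and using (\ref{pairs}) with $n\leq M+1$, we get
\begin{equation}
\label{sums}
\sum_{d\in D}I_d\leq(N-c)\ep,\qquad \sum_{d\in D}J_d\leq 2M(M-1).
\end{equation}
Put
$$\gamma=\max\{c-1,0\},\qquad \theta=\frac M\ep,\qquad \lambda=\frac{M+\gamma}{\ep},\qquad C=\theta M+\lambda(M-c).$$
As $M\geq 3e-1$ and $\gamma<\ep\leq e-1$, we have $3<\theta\leq\lambda<\theta+1$ and $C>3M>2\gamma$. We claim that for each $d\in D$
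\begin{equation}
\label{claim}
\Delta_d:=J_d+\lambda I_d-C(w_d-2v_d)-\gamma(2-w_d)\geq 0.
\end{equation}
Write $w=w_d$ and $v=v_d$. First suppose $w\leq 2v$. If $w\geq 2$, then (\ref{claim}) is clear. If $w\leq 1$ and $v\geq 1$, then it follows from $C>2\gamma$. If $w=v=0$, then it follows from Lemma \ref{local} (c).

Now suppose $w>2v$, and put $r=w-v$. Call a node of $d$ {\it heavy} if its weight is at least $r$. Let $\beta$ be the number of heavy nodes, and let $\sigma$ be the total weight of the other nodes of $d$. By Lemma \ref{local} (b),
$$\tau:=\ep-r\beta-\sigma\geq 0.$$
We add up the inequalities $k_P(k_P-1)\geq(2\theta r-1)k_P-\theta^2r^2$ over the heavy nodes. Using $r\beta=\ep-\sigma-\tau$ and $\theta>3$, we obtain
\begin{equation}
\label{Jd}
J_d\geq(2\theta r-1)(M-\sigma)-\theta^2r^2\beta\geq\theta Mr-M+\theta r\sigma+\theta^2\tau.
\end{equation}
By Lemma \ref{local} (a) and (b), $V^*$ has multiplicity at least $\min\{k_P,r\}-v$ at each node $P\in d$. Exactly $M-\sigma+\beta$ lines of $\cL$ pass through the heavy nodes. Note also that $\lambda\sigma\leq\theta\sigma+\gamma$, because $\sigma\leq\ep$.

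If $v\geq 1$, then $I_d\geq(r-v)(M-\sigma-c)$. Together with (\ref{Jd}) this gives
$$J_d+\lambda I_d-C(r-v)\geq\theta Mv-M+\theta r\sigma-\lambda(r-v)\sigma\geq 2M-\gamma(r-v).$$
Here $r-v=w-2v\leq w-2$, so $\Delta_d\geq 2M$.

If $v=0$, then $r=w$, and we count the other nodes as well:
\begin{equation}
\label{Id}
\begin{aligned}
I_d&\geq\sum_{P\in d}(k_P+1)\min\{k_P,r\}-cr\geq r(M-\sigma+\beta)+2\sigma-cr\\
&=r(M-c)+\ep-\tau-(r-1)\sigma.
\end{aligned}
\end{equation}
Together with (\ref{Jd}) and $\lambda\ep=M+\gamma$ this gives
$$J_d+\lambda I_d-Cr\geq\gamma+\theta r\sigma-\lambda(r-1)\sigma+(\theta^2-\lambda)\tau\geq\gamma(2-r)+\sigma+\tau.$$
So $\Delta_d\geq\sigma+\tau$, and (\ref{claim}) is proved.

By Lemma \ref{local}, the verticals outside $D$ have $w_d-2v_d\leq 0$. So (\ref{deg}) yields $\sum_{d\in D}(w_d-2v_d)\geq 2\ep$ and $\sum_{d\in D}(2-w_d)\geq 2n-2e+4$. Put $i=M-n+1\geq 0$, so that $N=2M+1-i$. Adding up (\ref{claim}) and using (\ref{sums}), we get
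$$0\leq\sum_{d\in D}\Delta_d\leq(M+\gamma)(c+1-i)-2M-\gamma(2n-2e+4).$$
If $c=0$, then the right-hand side is negative. So $c=\gamma+1$, and the right-hand side equals
$$-iM-\gamma(n+3-2e-\gamma).$$
Since $n\geq 3e$ and $\gamma<e$, it follows that $i=\gamma=0$. Thus $N=2n-1$, $c=1$, and $\Delta_d=0$ for each $d\in D$.

Let $\rho$ be the number of verticals of $D$ with $w>2v$. By the above estimates, each of them has $v=\sigma=\tau=0$. So $r\beta=\ep$, and (\ref{Id}) gives $I_d\geq r(M-1)+\ep$. Their values of $r$ add up to at least $2\ep$, hence (\ref{sums}) yields
$$2\ep(M-1)+\rho\ep\leq 2M\ep.$$
So $\rho\leq 2$. As $r\leq\ep$, we must have $\rho=2$, with $r=\ep$ and $\beta=1$ on both verticals. The two heavy nodes have weight $M=n-1$.
\Qed

\section{Semiarcs with a $(q+1-t)$-secant in $\PG(2,q)$}
\label{sec:main}
\indent

We can now give the complete characterization.

\begin{theorem}
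\label{main}
Let $\st$ be a $t$-semiarc in $\PG(2,q)$, $1\leq t\leq q-2$, and let $\ell$ be a $(q+1-t)$-secant of $\st$. Then one of the following holds.
\begin{enumerate}[(i)]
\item $\GF(q)$ has a multiplicative subgroup $A$ of order $q-t-1$, and $\st$ is projectively equivalent to
$$\{(a,0,1),(0,a,1),(1,-a,0) : a\in A\}\cup\{(1,0,0),(0,1,0),(0,0,1)\}.$$
\item $\st$ is contained in a subplane $\Pi$ of order $q-t$, the set $\st\cap\ell$ is a line of $\Pi$, and $\st\setminus\ell$ meets every other line of $\Pi$.
\end{enumerate}
Conversely, all these sets are $t$-semiarcs with a $(q+1-t)$-secant.
\end{theorem}
\proof
Let $n=q-t$. By Lemma \ref{transl}, the set $U=\st\setminus\ell$ is $n$-regular, and $\st\cap\ell$ is the set of its directions. Lemma \ref{lower} gives $|U|\geq 2n-1$. If $p\nmid n$, then (i) follows from Theorem \ref{dir}. Suppose $p\mid n$. If $e=1$, then Proposition \ref{e1} gives (ii). If $e\geq 2$, then Propositions \ref{s2} and \ref{s3}, together with Lemma \ref{two}, give (i). The converse is contained in Examples \ref{tri} and \ref{sub}.
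\Qed

\begin{corollary}
Let $1\leq t\leq q-2$. Then the following hold.
\begin{enumerate}[(a)]
\item $\PG(2,q)$ contains a $t$-semiarc with a $(q+1-t)$-secant if and only if $q-t-1$ divides $q-1$.
\item If $q-t$ is not the order of a subfield of $\GF(q)$, then such a semiarc is unique up to projective equivalence, and it has $3(q-t)$ points.
\item The smallest possible value of $t$ is $(q-1)(1-1/m)$, where $m$ is the least prime divisor of $q-1$. In particular, $t\geq 2(q-1)/3$ when $q$ is even.
\end{enumerate}
\end{corollary}
\proof
If $\GF(q-t)$ is a subfield of $\GF(q)$, then $q-t-1$ divides $q-1$. For each divisor of $q-1$ there is exactly one multiplicative subgroup of that order. So (a) and (b) follow from Theorem \ref{main}. By (a), the possible values of $t$ are the numbers $q-1-(q-1)/m$, where $m>1$ divides $q-1$. This proves (c).
\Qed

In particular, the necessary condition $t\geq(q-1)/2$ of \cite[Theorem 2.4]{cs14} is not sufficient in general, although the introduction of that paper states it as an equivalence.

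\begin{thebibliography}{99}

\bibitem{BBBSS} A. Blokhuis, S. Ball, A. E. Brouwer, L. Storme and T. Sz\H{o}nyi, On the number of slopes of the graph of a function defined on a finite field, {\it J. Combin. Theory Ser. A} {\bf 86} (1999), 187--196.

\bibitem{cs14} B. Csajb\'ok, Semiarcs with long secants, {\it Electron. J. Combin.} {\bf 21}(1) (2014), \#P1.60. Our references are to the version arXiv:1310.7204.

\bibitem{cs18} B. Csajb\'ok, On bisecants of R\'edei type blocking sets and applications, {\it Combinatorica} {\bf 38} (2018), 143--166; arXiv:1504.06748.

\bibitem{cs26} B. Csajb\'ok, Functions determining $(q+3)/2$ directions over the finite field with $q$ elements, arXiv:2610.31516 (2026).

\bibitem{chk} B. Csajb\'ok, T. H\'eger and Gy. Kiss, Semiarcs with a long secant in $\PG(2,q)$, {\it Innov. Incidence Geom.} {\bf 14} (2015); arXiv:1310.7207.

\bibitem{dov} J. M. Dover, Semiovals containing large collinear subsets, {\it J. Geom.} {\bf 69} (2000), 58--67.

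\bibitem{FST} Sz. L. Fancsali, P. Sziklai and M. Tak\'ats, The number of directions determined by less than $q$ points, {\it J. Algebraic Combin.} {\bf 37} (2013), 27--37.

\bibitem{GLS} A. G\'acs, L. Lov\'asz and T. Sz\H{o}nyi, Directions in $\AG(2,p^2)$, {\it Innov. Incidence Geom.} {\bf 6/7} (2008), 189--201.

\bibitem{LS} L. Lov\'asz and A. Schrijver, Remarks on a theorem of R\'edei, {\it Studia Sci. Math. Hungar.} {\bf 16} (1981), 449--454.

\bibitem{per} J. V. Pereira, Vector fields, invariant varieties and linear systems, {\it Ann. Inst. Fourier} {\bf 51} (2001), 1385--1405.

\bibitem{sz26} P. Sziklai, Equality in the direction bound over prime fields, arXiv:2611.12055 (2026).

\bibitem{szonyi} T. Sz\H{o}nyi, Around R\'edei's theorem, {\it Discrete Math.} {\bf 208/209} (1999), 557--575.

\end{thebibliography}

\end{document}
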